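\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Rep}{\mathrm{Rep}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
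\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Wall-crossing for Hilbert schemes of toric resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be any toric blowup of the affine plane, or any toric resolution of a cyclic quotient singularity. We determine the birational models and stable base loci of line bundles on $\Hilb^n(Y)$. We give a numerical condition, sharp for ample line bundles on $Y$, under which the model is the normalization of an explicit locus in a larger Hilbert or Quot scheme. The section ring is the normalization of a ring generated by norms and determinants. We also construct a non-toric blowup of the plane for which finite generation fails for every $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

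To run the minimal model program for the Hilbert scheme of $n\geq2$ points on a smooth surface $Y$, in the sense of \cite{ABCH}, one must find the stable base locus of each line bundle $\mathcal L$ and its birational model
\[ \Proj\Big(\bigoplus_{d\geq0}H^0(\Hilb^n(Y),\mathcal L^{\otimes d})\Big). \]
Cavey, Gorsky, Oblomkov and Turner \cite{CGOT} did this when $Y$ is the blowup of $\C^2$ at one point. We do it for all toric resolutions, and show that it cannot be done for arbitrary iterated blowups of $\C^2$.

Let $X$ be an affine toric surface with a fixed point $\mathbf 0$, so $X$ is $\C^2$ or a cyclic quotient of it. Let $\pi:Y\to X$ be a proper birational toric morphism, with $Y$ smooth. The reduced exceptional divisor is a chain $E=E_1+\dots+E_r$ of rational curves, and we assume $r\geq1$. The degrees on the $E_i$ identify $\Pic(Y)$ with $\Z^r$, and the canonical class satisfies $K\cdot E_i=-E_i^2-2$. Put $\CO(L,m)=L_n\otimes\CO(-\frac m2B)$, where $L_n$ is the symmetrization of $L\in\Pic(Y)$ and $B$ is the divisor of nonreduced schemes. The models with $m\leq0$ come from $\Sym^n(Y)$, so our concern is with $m>0$. We call $\lambda=L/m$ the \emph{slope}, and write
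\[ \CR_{L,m}=H^0(\Hilb^n(Y),\CO(L,m)),\quad \CR=\bigoplus_{L,\ m\geq0}\CR_{L,m},\quad \CR^{(L,m)}=\bigoplus_{d\geq0}\CR_{dL,dm}. \]

For nef line bundles $L_0,\dots,L_{m-1}$, let $X_{L_0,\dots,L_{m-1}}(n)$ be the closure of the image of
\[ \Hilb^n(X\setminus\mathbf 0)\to\prod_a\mathrm{Quot}^n(\pi_*L_a),\qquad Z\mapsto(I_Z\cdot\pi_*L_a)_a. \]
It is polarized by the product of the determinants of the tautological bundles. We say that it \emph{realizes} $\CO(L,m)$, where $L=\sum L_a$, if the section ring of its normalization is $\CR^{(L,m)}$. In that case its normalization is the birational model.

When $X=\C^2$ and $L$ is nef, $\pi_*L$ is an integrally closed monomial ideal $\mathfrak a$ of some finite colength $c$, and every such ideal arises from some $Y$. Then $X_L(n)$ is the closure of the set of ideals $\mathfrak a\cap I_Z$ in $\Hilb^{n+c}(\C^2)$. The ideal $(x,y)^k$ gives the Brill--Noether locus $X_k(n)$ of \cite{CGOT}.

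\begin{theorem}\label{thm:main1}
If $L$ and $L-K$ are nef, then $X_L(n)$ realizes $\CO(L,1)$ for every $n$. Conversely, if $L$ is ample and $X_L(n)$ realizes $\CO(L,1)$ for every $n$, then $L-K$ is nef.
\end{theorem}

For the other line bundles we use an affine scheme $\Rep$ of framed quiver representations with an action of a group $G$, defined in Section \ref{sec:background}. It contains a principal $G$-bundle over $\Hilb^n(Y)$ as an open set $P^\circ$, whose closure we denote by $P$. The equation $s_i$ of the divisor of schemes meeting $E_i$ is a regular function on $P^\circ$, but may have poles on $P$. Let $\widehat P$ be the normalization of $\Spec\C[P][s_1,\dots,s_r]$.

\begin{theorem}\label{thm:main2}
Let $m>0$ and $\lambda=L/m$.
\begin{enumerate}
\item The birational model of $\CO(L,m)$ is $\widehat P\git_\lambda G$.
\item If $\lambda$ and $\lambda-K$ are nef, this model is the normalization of $P\git_\lambda G$. If moreover $\lambda-K$ is ample and $\lambda$ avoids finitely many hyperplanes, it is the whole moduli scheme $\Rep\git_\lambda G$, which is a normal local complete intersection.
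\item If $\lambda$, $\lambda-K$ and $-E$ are nef, then $X_{L_0,\dots,L_{m-1}}(n)$ realizes $\CO(L,m)$, where
\begin{equation}\label{eq:division}
L_a\cdot(E_1+\dots+E_j)=\left\lfloor\frac{L\cdot(E_1+\dots+E_j)+a}{m}\right\rfloor .
\end{equation}
\end{enumerate}
\end{theorem}

The divisor $-E$ is nef on every minimal resolution. In (3), the $L_a$ are the vertices of the simplex containing $\lambda$ in the arrangement $\lambda\cdot(E_i+\dots+E_j)\in\Z$, and the wall-crossing maps are the projections that forget factors.

For a single blowup, $-K$ and $-E$ are ample, and we obtain the models $X_k$ and $X_{k,k+1}$ of \cite[Theorems 1.1 and 1.2]{CGOT}. Earlier work on these spaces includes that of Nakajima and Yoshioka \cite{NY}, Koseki \cite{Koseki}, and Bayer, Chen and Jiang \cite{BCJ}. Bellamy and Craw \cite{BC} found all the models for minimal resolutions of ADE singularities, where $K=0$. A quiver description of $\Hilb^n(Y)$ itself for $r=1$ is given in \cite{BBLR}. The new difficulty here comes from curves with $E_i^2\leq-3$. Because of them, quiver moduli alone need not give the correct models or base loci.

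\begin{theorem}\label{thm:base}
Let $m>0$ and $\lambda=L/m$. A subscheme $Z$ lies outside the stable base locus of $\CO(L,m)$ if and only if there is an effective $\Q$-divisor $F$, supported on the curves $E_i$ disjoint from $Z$, such that $\lambda-F$ is nef and
\[ |Z\cap D|\leq\chi(\CO_D)+(\lambda-F)\cdot D \]
for all effective divisors $D$ supported on $E$. If $\lambda$ and $\lambda-K$ are nef, one may take $F=0$.
\end{theorem}

Here $|Z\cap D|$ is the length of the scheme-theoretic intersection. These three theorems are proved in Sections \ref{sec:models} and \ref{sec:base}. They rest on a description of $\CR$, proved in Section \ref{sec:ring}. A section $g$ of $L$ has a \emph{norm} $\Nm(g)=g^{\otimes n}\in\CR_{L,0}$. For example, $s_i$ is the norm of the equation of $E_i$. If $V$ is a vector bundle of rank $m\geq1$, an $mn$-tuple $w$ of sections of $V$ has a \emph{determinant} $\Delta_w$, which is a section of $\det V^{[n]}=\CO(\det V,m)$. Let $\CS\subseteq\CR$ be the subalgebra generated by all norms and determinants.

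\begin{theorem}\label{thm:ring}
The algebra $\CS$ is finitely generated, and $\CR$ is its normalization. If $-E$ is nef, then $\CR$ is already the normalization of the subalgebra generated in degrees $m=0,1$.
\end{theorem}

For a single blowup, \cite{CGOT} shows that no normalization is needed. We do not know whether $\CS=\CR$ in general.

Finally, Section \ref{sec:example} shows that the toric hypothesis cannot be dropped.

\begin{theorem}\label{thm:example}
There are a sequence of point blowups $Y\to\C^2$ over the origin, a line bundle $L$ on $Y$ and an integer $m>0$ such that $\CR^{(L,m)}$ is not finitely generated for any $n\geq2$.
\end{theorem}

\section{Background}\label{sec:background}

\subsection{Hilbert schemes}

Coherent sheaves on $Y$ have no $H^2$, and $H^1(Y,\CO)=0$. Hence globally generated sheaves have no $H^1$. In particular $\chi(\CO_D)\geq1$ for every nonzero effective $D$ supported on $E$. Nef line bundles on $Y$ are globally generated. Points of $Y$ are rationally equivalent to zero, so rank and determinant identify $K_0(Y)$ with $\Z\oplus\Pic(Y)$.

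The space $\CR_{L,m}$ consists of the sections of $L^{\boxtimes n}$ that transform by $\mathrm{sgn}^m$ and vanish to order $m$ on the diagonals; see \cite{Haiman,Cavey}. Thus $\CR_{L,0}$ is spanned by norms, $\CR_{L,1}=\bigwedge^nH^0(L)$, and $\CR_{0,0}=\C[\Sym^n(X)]$. The last ring has only constant units.

\begin{lemma}\label{lem:gg}
The algebra $\CS$ is generated by the $s_i$, the norms of sections of nef line bundles, and the determinants of sections of globally generated bundles.
\end{lemma}

\begin{proof}
Let $V'\subseteq V$ be the subsheaf generated by $H^0(V)$. Since $H^1(V')=0$ and $H^0(V')=H^0(V'^{**})$, the finite length sheaf $V'^{**}/V'$ is zero. So $V'$ is locally free, and it equals $V$ away from $E$. A determinant or norm formed in $V$ is therefore a monomial in the $s_i$ times the one formed in $V'$.
\end{proof}

\subsection{Perverse quotients}

Bridgeland's category of perverse coherent sheaves consists of the complexes $Q$ with cohomology in degrees $-1$ and $0$ such that $\mathcal H^{-1}(Q)$ has no nonzero sections and $\mathcal H^0(Q)$ is globally generated. Define line bundles $\Lambda_i$ by $\Lambda_i\cdot E_j=\delta_{ij}$. Let $M_0=\CO_Y$, and let $M_i$ be the extension of $\Lambda_i$ by a trivial bundle given by generators of $H^1(\Lambda_i^{-1})$. Put $M=\bigoplus M_i$. Van den Bergh \cite[Proposition 3.2.7, Corollary 3.2.8]{VdB} proved that $R\Hom(M,-)$ is a derived equivalence which identifies perverse coherent sheaves with finitely generated $\End(M)$-modules.

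\begin{definition}
Fix vector spaces $U_i$ of dimension $n\rk M_i$ for $0\leq i\leq r$. Let $\Rep$ be the affine scheme of $\End(M)$-module structures on $\bigoplus U_i$ in which the idempotent of $M_i$ projects onto $U_i$, together with a vector $v\in U_0$. Put $G=\prod GL(U_i)$ and $G'=\prod SL(U_i)$.
\end{definition}

A point $x\in\Rep$ gives a map $v:\CO_Y\to Q$ to a perverse sheaf with $R\Gamma(Q\otimes M_i^*)=U_i$. This $Q$ is supported on finitely many fibers of $\pi$, and has $c_1(Q)=0$ and $\chi(Q)=n$. Let $P^\circ$ be the open set where $v$ is a surjection of sheaves. It is the bundle of frames of the $(M_i^*)^{[n]}$ over $\Hilb^n(Y)$. This identifies characters of $G$ with pairs $(L,m)$, and semi-invariants on $P^\circ$ with sections of $\CO(L,m)$. We put
\[ \Theta=\C[P]^{G'}. \]
A point is \emph{$\lambda$-semistable} if it is not a zero of some semi-invariant with $m>0$ and slope $\lambda$.

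The $M_i^*$ form a basis of $K_0(Y)$. Hence, for any coherent sheaf $V$, the line bundle $\det R\Gamma(Q\otimes^LV)$ on $\Rep$ is trivial, with $G$ acting by the character $(\det V,\rk V)$. If $V$ is a globally generated bundle, then $R\Gamma(Q\otimes V)$ lies in degrees $-1$ and $0$. So $\Delta_w$ extends to a semi-invariant on $\Rep$, namely the determinant of $\C^{mn}\to R\Gamma(Q\otimes V)$. Likewise, for $L$ nef, $\Nm(g)$ extends as the determinant of $R\Gamma(Q)\to R\Gamma(Q\otimes L)$.

\begin{definition}
Let $V\neq0$ be a globally generated bundle. A point $x$ is \emph{$V$-regular} if some $\Delta_w$ formed from $V$ is nonzero at $x$. Equivalently, $H^{-1}(Q\otimes V)=0$ and $H^0(V)\to H^0(Q\otimes V)$ is onto. We call $x$ \emph{regular} if this holds for some $V$.
\end{definition}

\begin{lemma}\label{lem:semi}
Let $\lambda$ be a nef rational class.
\begin{enumerate}
\item $\CS=\Theta[s_1,\dots,s_r]$.
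\item A point $x\in\Rep$ is $\lambda$-semistable if and only if it is $V$-regular for some $V$ of slope $\lambda$.
\item If $V_0$ is globally generated of slope $\lambda$ and $\Ext^1(V_0,V_0)=0$, then every $\lambda$-semistable point is $V_0$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The semi-invariants of any quiver are spanned by determinants of matrices of linear combinations of paths \cite[Theorem 2.3]{SV}. No arrow enters the framing vertex, so the semi-invariants on $\Rep$ are spanned by determinants of maps
\begin{equation}\label{eq:det}
(w,\phi):\C^{mn}\oplus H^0(Q\otimes\CP)\to H^0(Q\otimes\CP').
\end{equation}
Here $\CP$ and $\CP'$ are sums of the $M_i^*$, $\phi$ is a map $\CP\to\CP'$, $m=\rk\CP'-\rk\CP$, and $w$ is a tuple of sections of $\CP'$.

(1) If this determinant is nonzero on $P^\circ$, then $\phi$ is injective. At a general $Z$ the determinant equals $\Nm(g)\Delta_w$, where $\Delta_w$ is formed in $(\operatorname{coker}\phi)^{**}$ and $g$ is the equation of the divisor of the torsion of $\operatorname{coker}\phi$. If $m=0$ it is just $\Nm(g)$. So $\Theta\subseteq\CS$, and Lemma \ref{lem:gg} gives the equality.

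(2) One direction is clear. Suppose \eqref{eq:det} has slope $\lambda$ and is invertible at $x$. After doubling it we have $m\geq2$. Since $\lambda$ is nef, we can write $\CP=\CP_0\oplus\mathcal C$ and $\CP'=\CO^c\oplus\mathcal C$. Adding a general scalar to the block $\gamma\in\End(\mathcal C)$ makes it invertible on $H^0(Q\otimes\mathcal C)$, and its inverse there is a polynomial in $\gamma$. Row and column operations then eliminate $\mathcal C$. Since $\CP_0^*$ is globally generated and $m\geq2$, a general map $\CP_0\to\CO^c$ has locally free cokernel $V$. The point $x$ is $V$-regular.

(3) Take $V$ as in (2). Passing to direct sums of copies, assume that $V$ and $V_0$ have the same rank $m$ and determinant $L$. We may replace $X$ by an affine neighborhood of the finite set $\pi(\operatorname{supp}Q)\cup\{\mathbf 0\}$. General sections then exhibit both bundles as extensions of $L$ by $\CO^{m-1}$. Join the two extension classes by a line to get a family $V_t$. The point $x$ is $V_t$-regular for general $t$. Since $\Ext^1(V_0,V_0)=0$, the identity of $V_0$ extends to maps $V_0\to V_t$ for $t$ near $0$. For general $t$ these are isomorphisms over a neighborhood of the finite set.
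\end{proof}

Fix a smooth projective toric surface $\overline Y\supset Y$. For $x\in\Rep$, define $I$ by the exact triangle $I\to\CO_{\overline Y}\to Q$. Groups $\Ext^j(I,-)$ are taken on $\overline Y$.

\begin{lemma}\label{lem:sheaf}
Let $x$ be $V$-regular.
\begin{enumerate}
\item $I$ is a sheaf with the Chern character of an ideal of $n$ points. Its torsion subsheaf $T$ is supported on $E$, and $H^0(T)=H^0(T\otimes V)=0$. We have $T=0$ if and only if $x\in P^\circ$.
\item $\End(I)$ is the algebra of pairs $(c,\phi)\in\C\times\End(Q)$ with $\phi v=cv$.
\item The kernel of the Kodaira--Spencer map $T_x\Rep\to\Ext^1(I,I)$ is $T_x(Gx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regularity and $H^1(V)=0$ give $H^1(Y,I\otimes V)=0$, so $\mathcal H^1(I)\otimes V$ has no sections. This sheaf is a quotient of $\mathcal H^0(Q)\otimes V$, hence globally generated, hence zero. Thus $I$ is a sheaf and $T=\mathcal H^{-1}(Q)$, which gives (1).

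The divisor $D=c_1(T)$ is exceptional, so $\Hom(I,\CO)=H^0(\overline Y,\CO(D))=\C$. Every endomorphism of $I$ therefore extends to the triangle. Since $\Hom(Q,\CO)=\Hom(\CO,I)=0$, the endomorphism and the pair $(c,\phi)$ determine each other. This is (2). Likewise, if a first order deformation of $x$ leaves $I$ constant, it leaves $I\to\CO$ constant up to a scalar. It then leaves $(Q,v)$ constant, which is (3).
\end{proof}

\section{Algebraic properties of the section ring}\label{sec:ring}

\subsection{A dimension estimate}

Put $S_i=\CO_{E_i}(-1)$. For a regular point $x$, let
\[ J(x)=\{i:\Ext^2(I,S_i)\neq0\}. \]
We call $x$ \emph{balanced} if $\Hom(I,S_i)\neq0$ for all $i\in J(x)$. The following estimate is the main step.

\begin{proposition}\label{prop:dim}
Let $W\subseteq\Rep\setminus P^\circ$ be an irreducible, $G$-stable, locally closed set of regular balanced points. Suppose that throughout $W$ we have $J(x)=J$ and $\End(I)$ is semisimple with $b+1$ simple factors. Then a general orbit has codimension at most $2n-2-|J|+b$ in $W$.
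\end{proposition}

We will control $I$ through its restriction to $E$. Restriction to an anticanonical curve is used in a similar spirit in the Poisson geometry of Hilbert schemes \cite{MPS}. We first need an inequality on $E$.

\begin{lemma}\label{lem:chain}
Let $\CF$ be a pure one-dimensional $\CO_E$-module. Let $\CF_i$ be $\CF|_{E_i}$ modulo torsion, and let $\rho_i$ be its rank. Suppose that $\nu$ of the bundles $\CF_i$ have a summand of negative degree and the others are trivial. Then
\[ \hom(\CF,\CF)-\chi(\CF)\geq\nu+\binom{\rho_1}2+\binom{\rho_r}2. \]
\end{lemma}

\begin{proof}
The sheaf $\CF$ is obtained by gluing $\CF_i$ to $\CF_{i+1}$ along a common quotient of their fibers at the node. Let $g_i$ be the dimension of this quotient. An endomorphism of $\CF$ is a compatible collection of endomorphisms of the bundles and the quotients. Therefore
\begin{align*}
\chi(\CF)&=\sum_i(\rho_i+\deg\CF_i)-\sum_{i<r}g_i,\\
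\hom(\CF,\CF)&\geq\sum_i\big(\rho_i^2+h^1(\CF_i^*\otimes\CF_i)\big)+\sum_{i<r}g_i(g_i-\rho_i-\rho_{i+1}).
\end{align*}
If $\CF_i$ has a negative summand, then
\[ h^1(\CF_i^*\otimes\CF_i)\geq h^1(\CF_i^*(-1))=\deg\CF_i+h^0(\CF_i^*(-1))\geq\deg\CF_i+1. \]
Subtracting and regrouping, $\hom(\CF,\CF)-\chi(\CF)$ is at least
\[ \nu+\binom{\rho_1}2+\binom{\rho_r}2+\sum_{i<r}\left[\binom{\rho_i-g_i}2+\binom{\rho_{i+1}-g_i}2\right].\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Every pure one-dimensional $\CO_E$-module is a sum of line bundles on subchains \cite[Lemma 5.1]{IU}, so there are countably many of them. Choose a smooth point $x\in W$ at which $\hom(I,I)$ is minimal, and at which $\hom(I,\CF)$ is minimal for every such module $\CF$. All these homomorphisms extend to first order along $W$. By Lemma \ref{lem:sheaf}(3), it suffices to bound the dimension $\mu$ of the image of $T_xW$ in $\Ext^1(I,I)$.

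Write $I=I_0\oplus\bigoplus_{\beta=1}^bI_\beta^{\oplus m_\beta}$, where $\hom(I_\alpha,I_\beta)=\delta_{\alpha\beta}$, the sheaf $I_0$ has rank one, and the others are torsion. Put $I'=I_0\oplus I_1\oplus\dots\oplus I_b$, and let $p:I\to I'$ be a projection. Let $\CF$ be $I'|_E$ modulo its zero-dimensional torsion, and consider
\[ 0\to N\to I'\xrightarrow{\ q\ }\CF\to0. \]
A class $\xi$ coming from $T_xW$ commutes with $\End(I)$, so it is determined by $p\xi$. It also satisfies $qp\xi=0$, so $p\xi$ comes from $\Ext^1(I,N)$. The long exact sequence gives
\begin{equation}\label{eq:mu}
\mu\leq-\chi(I,N)+\dim\Ext^2(I,N)+\hom(I,I')-\hom(I,\CF).
\end{equation}

We claim that $\Ext^2(I,N)=\Hom(N,I\otimes K)^*$ vanishes. Write $-K_{\overline Y}=E+E'$, where $E'$ is the rest of the toric boundary. Given $\psi:N\to I\otimes K$, use the equations of $E$ and $E'$ to form the composite
\[ I'(-E)\to N\xrightarrow{\ \psi\ }I\otimes K\hookrightarrow I(-E). \]
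On each $I_\beta(-E)$ it is zero or split injective. It is not injective for $\beta\geq1$, since the first map is not. It is not split injective for $\beta=0$, since the last map vanishes along $E'$. So it is zero. The first map has cokernel of finite length and $I$ has no zero-dimensional subsheaf. Hence $\psi=0$, proving the claim.

We have $\chi(I,I)=1-2n$, and $\chi(I,-)=\chi(-)$ on torsion sheaves. Also $\chi(I_\beta)\leq0$ for $\beta\geq1$, because $H^0(T)=0$. Thus
\[ -\chi(I,N)=2n-1+\sum(m_\beta-1)\chi(I_\beta)+\chi(\CF)\leq2n-1+\chi(\CF). \]
Next, $\hom(I,I')=1+\sum m_\beta$. Each $I_\beta$ maps nontrivially to $\CF$, so $\hom(I,\CF)\geq\hom(\CF,\CF)+\sum(m_\beta-1)$. Now \eqref{eq:mu} becomes
\begin{equation}\label{eq:mu2}
\mu\leq2n+b+\chi(\CF)-\hom(\CF,\CF).
\end{equation}

The bundle $\CF_i$ has a negative summand exactly when $\Hom(I,S_i)\neq0$. This holds for all $i\in J$. If $\Hom(I,S_i)=0$, then $i\notin J$, and $\chi(I,S_i)=0$ forces $\Ext^1(I,S_i)=0$. Since $\Ext^1_{E_i}(\CF_i,S_i)$ injects into this group, $\CF_i$ is trivial. So Lemma \ref{lem:chain} applies.

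Let $E_a$ be the first component in the support of $T\neq0$. If $a=1$, then $\rho_1\geq2$. If $a>1$, then $a-1\notin J$ by Serre duality. In this case $I/T$ has negative degree on $E_{a-1}$, so $\CF_{a-1}$ is negative. The same reasoning applies to the last component of the support. Hence
\[ \nu+\binom{\rho_1}2+\binom{\rho_r}2\geq|J|+2, \]
and \eqref{eq:mu2} gives the result.
\end{proof}

\subsection{Generators of the section ring}

The next lemma explains why adjoining the $s_i$ leads to balanced points.

\begin{lemma}\label{lem:s}
Let $x\in P$ be regular. If $i\notin J(x)$, then $s_i$ is regular at $x$. If $x$ is in the image of $\widehat P$, then $x$ is balanced and the fiber over $x$ has dimension at most $|J(x)|$.
\end{lemma}

\begin{proof}
We have $R\mathcal Hom(S_i,K)=S_i[-1]$ and $R\Gamma(S_i)=0$, so Serre duality gives
\[ H^{-j}(Q\otimes^LS_i)=\Ext^j(I,S_i)^*. \]
Near $x$, represent the family $R\Gamma(Q\otimes^LS_i)$ by a complex $C^{-2}\to C^{-1}\to C^0$ of free modules whose differentials vanish at $x$. It is generically exact on $P$, so it determines a rational section of its determinant line bundle. By Section \ref{sec:background}, this section is a rational semi-invariant of weight $(E_i,0)$. Computing on $P^\circ$ with the resolution $\Lambda_i^{-1}(-E_i)\to\Lambda_i^{-1}$ of $S_i$ shows that it is $s_i$, up to a nonzero constant.

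If $C^{-2}=0$, then $s_i$ is regular at $x$. If $C^0=0$ and $C^{-2}\neq0$, then $1/s_i$ is regular and vanishes at $x$, so $x$ is not in the image of $\widehat P$. Finally, only the $s_i$ with $i\in J(x)$ can vary in the fiber.
\end{proof}

To obtain semisimple endomorphism algebras, and to absorb the term $b$ in Proposition \ref{prop:dim}, we use a general fact about quotients.

\begin{lemma}\label{lem:stab}
Let a connected reductive group $G'$ act on an irreducible affine variety, with general orbit closed and free. Then every fiber of the quotient map contains a point whose stabilizer has semisimple (possibly trivial) identity component.
\end{lemma}

\begin{proof}
Closed orbits have reductive stabilizers. Choose a point $y$ of the fiber with reductive stabilizer of least dimension, and let $H$ be the identity component. Suppose $H$ has a nontrivial character $\psi$.

Embed the variety in a representation, and intersect it with an $H$-stable affine subspace through $y$ complementary to the orbit. After shrinking and taking a component, we obtain an irreducible affine $H$-variety $\Sigma\ni y$ such that $G'\times^H\Sigma$ maps quasi-finitely and dominantly to the given variety. A general $H$-orbit in $\Sigma$ is closed and free, so $\psi$ extends from such an orbit to a nonzero semi-invariant on $\Sigma$. The projective morphism $\Sigma\git_\psi H\to\Sigma\git H$ is therefore dominant, and hence onto.

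Take a $\psi$-polystable point over the image of $y$. It lies in the original fiber. Its stabilizer in $H$ is reductive, is killed by a power of $\psi$, and has finite index in its stabilizer in $G'$. This contradicts the choice of $y$.
\end{proof}

The last ingredient extends the division with remainder in \cite[Section 3.1]{CGOT}.

\begin{lemma}\label{lem:split}
Let $L$ be nef and $m>0$, and suppose that $m=1$ or that $-E$ is nef. Define $L_a$ by \eqref{eq:division}. Then every $L/m$-semistable point is $L_a$-regular for all $a$. Consequently $\Theta^{(L,m)}$ is finite over the $\CR_{0,0}$-algebra generated by $\prod_a\bigwedge^nH^0(L_a)$.
\end{lemma}

\begin{proof}
The $L_a$ are nef and sum to $L$. By Lemma \ref{lem:semi}(3), it suffices to show that $H^1(Y,L_a-L_{a'})=0$. This is clear for $m=1$. Otherwise, by the theorem on formal functions, it suffices to show that $H^1(E,L')=0$ for $L'=L_a-L_{a'}-jE$ with $j\geq0$. Such an $L'$ has degree at least $-1$ on every subchain. A nonzero map $L'|_E\to\omega_E$ would give an injection $L'|_D\to\omega_D$ on a connected component $D$ of its support. This is impossible, since $\deg\omega_D=-2$.
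\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
By Lemma \ref{lem:semi}(1), $\CS$ is the ring of $G'$-invariants in $\C[P][s_1,\dots,s_r]$, so it is finitely generated. The ring $\CS'=\C[\widehat P]^{G'}$ is normal, finite over $\CS$, and contained in $\CR$. We will prove that
\begin{equation}\label{eq:cox}
\CR=\C[\widehat P]^{G'}.
\end{equation}

Let $f\in\CR_{L,m}$, and choose nonzero $g\in H^0(L)$ and $\Delta\in\CR_{0,1}$. Then $f/(\Nm(g)\Delta^m)$ is a rational function, hence a ratio of elements of $\CR_{0,0}$. So $\CS$ and $\CR$ have the same fraction field, and $\dim\CS'=2n+r+1$. Moreover $f$ is regular at the prime ideal $\mathfrak p\subset\CS'$ of elements with $m>0$. It remains to show that $f$ has no pole along any other prime divisor of $\Spec\CS'$.

Let $z$ be a point outside $V(\mathfrak p)$. By Lemma \ref{lem:gg}, all points of $\widehat P$ over $z$ map to regular points of $P$. Suppose also that $\Nm(h)(z)\neq0$ for some function $h$ on $X$ vanishing at $\mathbf 0$. Then $h$ is invertible on $U_0$, so the part of $Q$ away from $E$ has length $n$ and accounts for all the $U_i$. The fiber over $z$ then lies in $P^\circ$, where $G'$ acts freely. Thus the general orbit is closed and free.

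Now take any $z\notin V(\mathfrak p)$. Let $y\in\widehat P$ be a point over $z$ given by Lemma \ref{lem:stab}, let $x$ be its image in $P$, and let $H\subseteq G$ be the stabilizer of $x$. Since $G'$ fixes the $s_i$, the group $H\cap G'$ has semisimple identity component. By Lemma \ref{lem:sheaf}(2), $1+\operatorname{rad}\End(I)$ is a connected unipotent normal subgroup of $H\cap G'$, so it is trivial. Therefore $\End(I)$ is semisimple,
\[ H=\prod_{\beta=1}^bGL_{m_\beta},\qquad\text{and}\qquad\dim(H\cap G')=\dim H-b. \]

The points $x\notin P^\circ$ arising in this way form a constructible set, and they are balanced by Lemma \ref{lem:s}. Divide this set into finitely many pieces $W$ as in Proposition \ref{prop:dim}, with $\dim H$ constant on each. By that proposition and Lemma \ref{lem:s}, the preimage of $W$ in $\widehat P$ has dimension at most
\[ \dim G-\dim H+2n-2+b. \]
Its $G'$-orbits have dimension $\dim G'-\dim H+b$. So its image in $\Spec\CS'$ has dimension at most $2n+r-1$, that is, codimension at least two.

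Hence a general point of any prime divisor other than $V(\mathfrak p)$ is the image of a point of $P^\circ$. If $f$ had a pole along the divisor, then $1/f$ would be regular and zero at that point of $P^\circ$, where $f$ is regular. This contradiction proves \eqref{eq:cox}. The second assertion of the theorem follows from Lemmas \ref{lem:gg} and \ref{lem:split}.
\end{proof}

\section{The birational models of $\Hilb^n(Y)$}\label{sec:models}

We first find a range of slopes in which the $s_i$ are not needed.

\begin{proposition}\label{prop:adjoint}
If $\lambda=L/m$ and $\lambda-K$ are nef, then $\CR^{(L,m)}$ is integral over $\Theta^{(L,m)}$. If $\lambda-K$ is also ample, then $J(x)$ is empty for every $\lambda$-semistable $x\in\Rep$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda-K$ is ample, and let $x$ be $V$-regular with $V$ of slope $\lambda$. If $i\in J(x)$, Serre duality gives an injection $S_i\otimes K^{-1}\to T$. But
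\[ \chi(S_i\otimes K^{-1}\otimes V)=(\rk V)\,(\lambda-K)\cdot E_i>0, \]
which contradicts $H^0(T\otimes V)=0$. So $J(x)$ is empty, and all $s_i$ are regular on the $\lambda$-semistable locus of $P$. Elements of $\CS^{(L,m)}$ are then sections on $\Proj\Theta^{(L,m)}$, and hence are integral over $\Theta^{(L,m)}$. Theorem \ref{thm:ring} gives the claim in this case.

In general, let $f\in\CR_{dL,dm}$ with $d>0$, and let $g\in\Theta$ be the norm of a nonzero section of an ample line bundle. By the first case, $gf^j$ is integral over $\Theta$ for all $j$. The normalization of $\Theta$ is Noetherian, so $f$ is integral over $\Theta$. Taking a homogeneous equation shows that it is integral over $\Theta^{(L,m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} and of the first part of Theorem \ref{thm:main1}]
Part (1) follows from \eqref{eq:cox}. The first assertion of (2) follows from Proposition \ref{prop:adjoint}.

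The variety $X_{L_0,\dots,L_{m-1}}(n)$ is projective and birational over $\Sym^n(X)$, and its polarization is generated by $\prod_a\bigwedge^nH^0(L_a)$. The section ring of its normalization is thus the integral closure of the $\CR_{0,0}$-algebra generated by these sections. By Lemma \ref{lem:split} and Proposition \ref{prop:adjoint}, this is $\CR^{(L,m)}$. We obtain (3), and for $m=1$ the first part of Theorem \ref{thm:main1}.

For the rest of (2), note that the framing vertex has dimension one. So for $\lambda$ outside finitely many hyperplanes, all $\lambda$-semistable points are stable \cite{King}. The corresponding sheaves $I$ are simple and have $J=\emptyset$. By Proposition \ref{prop:dim}, the locus in $\Rep\git_\lambda G$ not coming from $\Hilb^n(Y)$ has dimension at most $2n-2$.

A deformation $\mathcal I$ of $I$ over an Artin ring has a locally free resolution of length one. Its maximal minors give a map $\mathcal I\to\det\mathcal I\simeq\CO$, whose cone is a deformation of $(Q,v)$. Together with Lemma \ref{lem:sheaf}(3), this identifies the completed local ring of $\Rep\git_\lambda G$ with the deformation ring of $I$. The latter is cut out by $\dim\Ext^2(I,I)$ equations in $2n+\dim\Ext^2(I,I)$ variables. So every component has dimension at least $2n$, and the locus coming from $\Hilb^n(Y)$ is dense. The scheme is therefore an irreducible local complete intersection. It is smooth in codimension one, hence normal.
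\end{proof}

\section{Base loci of line bundles on $\Hilb^n(Y)$}\label{sec:base}

\begin{lemma}\label{lem:king}
Let $\lambda$ be nef. The points of $P^\circ$ over $Z$ are $\lambda$-semistable if and only if $|Z\cap D|\leq\chi(\CO_D)+\lambda\cdot D$ for all effective $D$ supported on $E$.
\end{lemma}

\begin{proof}
For a complex $Q'$ with proper support, put $\theta(Q')=\chi(Q')+\lambda\cdot c_1(Q')$. The inequalities say that $\theta(I_Z\CO_D)\geq0$. If $Z$ is $V$-regular with $V$ of slope $\lambda$, then $H^1(I_Z\otimes V)=0$. Hence $H^1(I_Z\CO_D\otimes V)=0$, and the inequalities hold.

For the converse we apply King's criterion \cite{King}. It requires $\theta(Q')\geq0$ for every perverse subsheaf $Q'\subseteq\CO_Z$, and $\theta(\CO_Z/Q')\leq0$ whenever $v$ factors through $Q'$. Such a $Q'$ is a globally generated sheaf, which gives the first condition.

In the second case $\CO_Z/Q'=\mathcal G[1]$, where $\mathcal G$ is the kernel of the map of sheaves $Q'\to\CO_Z$. The section $v$ induces a map $I_Z\to\mathcal G$. Its cokernel is a quotient of $Q'$, so it has $\theta\geq0$. Since $H^0(\mathcal G)=0$, its image is zero or a pure one-dimensional quotient of $I_Z$ supported on $E$. The image therefore has the form $I_Z\CO_D$. Thus $\theta(\mathcal G)\geq0$, as required.
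\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By Theorem \ref{thm:ring}, $Z$ is outside the stable base locus if and only if some monomial of slope $\lambda$ in the generators of Lemma \ref{lem:gg} is nonzero at $Z$. Equivalently, there is a product $\prod s_i^{c_i}\cdot f$ of slope $\lambda$ which is nonzero at $Z$, where $f\in\Theta$ has nef slope. The section $s_i$ vanishes at $Z$ exactly when $Z$ meets $E_i$. So Lemma \ref{lem:king} gives the criterion. The last assertion follows from Proposition \ref{prop:adjoint}.
\end{proof}

\begin{example}
Let $Y$ be the total space of $\CO_{\P^1}(-e)$ with $e\geq1$, and let $k=L\cdot E\geq0$. We have $|Z\cap jE|\leq j|Z\cap E|$ and $\chi(\CO_{jE})\geq j$. So the stable base locus of $\CO(L,m)$ is given by $|Z\cap E|>k/m+1$. By Lemma \ref{lem:split} this is also the base locus. The case $e=1$ is \cite[Theorem 5.4]{CGOT}.
\end{example}

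\begin{example}
The divisor $F$ cannot be omitted, even for nef slopes. Suppose $r=3$ and $E_2^2=-3$. Let $Z$ consist of a general point on each of $E_1$ and $E_3$, and let $\lambda$ have degrees $(\frac13,0,\frac13)$. The inequality fails for $F=0$ and $D=E$. For $F=\frac13E_2$, the class $\lambda-F$ has degrees $(0,1,0)$ and all the inequalities hold.
\end{example}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main1}]
Let $L$ be ample, and suppose that $k=L\cdot E_i$ and $e=-E_i^2$ satisfy $k+2<e$. Put $n=k+2$, and let $Z$ consist of $n$ general points of $E_i$. Since $h^0(L|_{E_i})<n$, all elements of $\bigwedge^nH^0(L)$ vanish at $Z$. If $X_L(n)$ realized $\CO(L,1)$, then by integrality all elements of $\CR_{dL,d}$ would vanish at $Z$ to order at least $d$.

The class $L-\frac1eE_i$ is nef and has degree $k+1$ on $E_i$. By Lemma \ref{lem:king}, some $f\in\Theta$ of weight $(d(eL-E_i),de)$ with $d>0$ is nonzero at $Z$. Then $s_i^df\in\CR_{deL,de}$ vanishes at $Z$ to order exactly $dn<de$, a contradiction.
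\end{proof}

\begin{example}
Let $\mathfrak a=(x,y^2)^a(x^2,xy^2,y^3)^b(x,y)^c(x^2,y)^d$ with positive exponents. The blowup of $\mathfrak a$ is smooth, with self-intersections $(-2,-1,-4,-1)$, and $L$ has degrees $(a,b,c,d)$. So $X_L(n)$ realizes $\CO(L,1)$ for all $n$ if and only if $c\geq2$.
\end{example}

\section{A blowup without finite generation}\label{sec:example}

We now prove Theorem \ref{thm:example}. As in Zariski's classical example, the failure comes from a nef and big divisor all of whose multiples have a fixed component. The fixed component will map onto a ruled surface of the kind introduced by Mumford \cite[Section I.10]{Hartshorne}.

\subsection{The construction}

Let $u$ be a coordinate on $\P^1$, and fix distinct $p_1,\dots,p_5\in\C$. Put
\[ \alpha=\tfrac6{17},\quad\beta=\tfrac{11}{17},\quad t=\tfrac\beta\alpha=\tfrac{11}6,\quad D=\beta\sum p_i-\infty,\quad D_0=\tfrac12p_1+\tfrac35p_2-\infty. \]
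Then $\delta=\deg D=\frac{38}{17}>2$. The ring $\bigoplus_{a\geq0}H^0(\lfloor aD_0\rfloor)x^a$ is a polynomial ring on generators of degrees $2$ and $5$, and we identify its spectrum with $\C^2$. The graded valuations
\[ v_0(\phi x^a)=a,\qquad v_i(\phi x^a)=\ord_{p_i}\phi+a\beta\quad(1\leq i\leq5) \]
are divisorial. They are centered at the origin, because $\beta>\frac35$. Let $Y\to\C^2$ be a sequence of point blowups on which they appear as curves.

Pull back the $\Q$-divisor $12\infty+67(D-D_0)$ to $\C^2$ by $u$, take its total transform on $Y$, and replace the coefficients of these six curves by zero. Call the result $L$. From now on $l>0$ is even and sufficiently divisible. The space $H^0(Y,lL)$ is nonnegatively graded. Its part of degree $a\leq67l$ is $H^0(\lfloor12l\infty+aD\rfloor)x^a$.

Take $n=2$, and let $W_l$ be the part of $\CR_{lL,67l}$ of total degree $67l$. Its elements are the symmetric expressions
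\[ f=\sum_af_a(u_1,u_2)\,x_1^ax_2^{67l-a} \]
in $H^0(Y,lL)^{\otimes2}$ which vanish to order $67l$ on the diagonal. Let $\ord f$ be the least $a$ with $f_a\neq0$.

\begin{proposition}\label{prop:ord}
Every nonzero $f\in W_l$ has $\ord f>0$. The infimum of $(\ord f)/l$ over all $l$ and all such $f$ is zero.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:example}]
If $\bigoplus W_l$ were finitely generated, the infimum would be attained by a generator. This ring is the ring of invariants for a $\C^\times$-action on $\bigoplus_l\CR_{lL,67l}$. So the latter is not finitely generated for $n=2$.

For $n>2$, work near a cycle consisting of $2[\mathbf 0]$ and $n-2$ other distinct points. There $\Hilb^n(Y)\to\Sym^n(\C^2)$ is \'etale locally the product of the map for $n=2$ with a smooth variety. Finite generation for $n$ would give finite generation for $n=2$ modulo the maximal ideal of $2[\mathbf 0]$. The graded Nakayama lemma would then give it for $n=2$.
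\end{proof}

\subsection{A ruled surface}

Let $C\to\P^1$ be a Galois cover, ramified to order $102$ over each $p_i$ and unramified elsewhere. The powers of $u-p_i$ with exponents $\alpha$, $\beta$ and $t$ are then locally defined on $C$. Let $\CU\subset H^0(\P^1,\CO(1))\otimes\CO_C$ be the rank two bundle that is generated near the points over $p_i$ by $u_1-p_i$ and $(u_2-p_i)^t$, and is unchanged elsewhere. Here $u_1$ is the coordinate on $\P^1$ and $u_2$ is the function $u$ on $C$. Let $\eta=c_1(\CO(1))-\frac12c_1(\CU)$ on $\P(\CU)$.

\begin{lemma}\label{lem:ruled}
The class $\eta$ is nef, and no effective divisor is numerically equivalent to a positive multiple of it.
\end{lemma}

\begin{proof}
We first check that $\CU$ is stable as an equivariant bundle. Divide all degrees by the degree of the cover, so that $\CU$ has slope $-5t/2$. An invariant line subbundle corresponds to a rational map $u_1=\phi(u_2)$, of some degree $j$. Let $c_i\geq0$ be the order of vanishing of $\phi-p_i$ at $p_i$. The subbundle has degree $-j-\sum\max(t-c_i,0)$. So we need
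\[ \sigma:=\sum\min(t,c_i)<j+5t/2. \]
If $\phi$ is constant then $\sigma\leq t$, and if $\phi$ is the identity then $\sigma=5$. Both satisfy the inequality. Otherwise $\phi$ has at most $j+1$ fixed points. If there are exactly $j+1$, they are not all critical, by the fixed point formula $\sum1/(1-\phi'(p))=1$. So $\sigma\leq\min(jt+1,5t)$. The first bound suffices for $j\leq4$ and the second for $j\geq5$.

By the theorem of Mehta and Seshadri \cite{MS}, $\P(\CU)$ comes from an irreducible representation of the orbifold fundamental group in $PU(2)=SO(3)$. The local monodromies are rotations by $2\pi t$, which have order six. Rotations of order six without a common axis generate a dense subgroup, so $\pi_1(C)$ also has dense image. Hence all $\Sym^k\CU$ are stable. It follows that $\eta$ is nef. An effective divisor of class $k\eta$ would give a line subsheaf of $\Sym^k\CU$ of the same slope, so there is none.
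\end{proof}

\subsection{Proof of Proposition \ref{prop:ord}}

Write $(a,b)$ for the class on $C\times C$ pulled back from $\CO_{\P^1\times\P^1}(a,b)$, and put $h=(1,1)$. For $D'=D$ or $D'=D-\beta p_i$, define
\[ \CV(D')\subset\CO(D',0)\,x_1\oplus\CO(0,D')\,x_2 \]
by requiring the two coefficients to sum to zero at the generic points of $\{u_1=u_2\}$. This sheaf on $C\times C$ is reflexive, hence locally free. Let $\mathbf P=\P(\CV(D))$, with tautological class $\xi$. Checking in codimension one shows that $W_l$ is the space of sections of $l(67\xi+12h)$ invariant under the two Galois groups and the interchange of factors.

At a point over $(p_i,p_i)$, put $y_j=u_j-p_i$. A local basis of $\CV(D)$ is
\[ e_1=x_1-x_2,\qquad e_2=(y_1y_2)^{-\beta}(y_2x_1-y_1x_2). \]
Setting $x_1=0$ maps $\CV(D)$ onto $\mathfrak b\cdot\CO(0,D)$, where the ideal $\mathfrak b$ equals $(y_1^\alpha,y_2^\beta)$ at these points and is trivial elsewhere. The kernel has class $(\delta-1,-1)$ and local generator $y_1^\alpha e_1-y_2^\beta e_2$. It defines a prime divisor $\Sigma_1\subset\mathbf P$, isomorphic to the blowup of $\mathfrak b$, and $\ord f$ is the order of $f$ along $\Sigma_1$. Let $\mathcal E$ be the exceptional Cartier divisor on $\Sigma_1$, and let $\Sigma_2$ be the image of $\Sigma_1$ under the interchange. Then
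\[ \xi|_{\Sigma_1}\equiv(0,\delta)-\mathcal E,\qquad 2\xi\equiv\Sigma_1+\Sigma_2+(\delta-2)h. \]

Let $\mathcal J_i$ be the ideal sheaf on $\mathbf P$ generated by $\CV(D-\beta p_i)\subset\CV(D)$. Over $(p_i,p_i)$ it is $(e_1,(y_1y_2)^\beta e_2)$. Over the rest of $\{u_2=p_i\}$ it is generated by $y_2^\beta$ and the equation of $\Sigma_1$, and symmetrically over $\{u_1=p_i\}$. Its zero set $\Gamma_i$ is thus the strict transform of $\{u_2=p_i\}$ in $\Sigma_1$, together with the corresponding curve in $\Sigma_2$. These local descriptions show that the $\Gamma_i$ are disjoint, that the equation of $\Sigma_1+\Sigma_2$ lies in each $\mathcal J_i$, and that $\xi+\alpha h$ has degree zero on every component of $\Gamma_i$.

Let $\widetilde{\mathbf P}$ be the normalized blowup of $\prod\mathcal J_i$, with exceptional Cartier divisor $\Phi=\sum\Phi_i$. Omitting pullbacks, put
\[ \mathcal N=67\xi+12h-33\Phi=34(\xi+\alpha h)+33(\xi-\Phi). \]
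Each $\mathcal J_i$ is already invertible on $\Sigma_1$. On the normalization $\widetilde\Sigma_1$, the divisor $\Phi$ is supported on the strict transforms of the curves $\{u_2=p_i\}$, and has class $(0,5\beta)-\mathcal E$. Therefore
\[ \mathcal N|_{\widetilde\Sigma_1}\equiv(12,55)-34\,\mathcal E=12\big((1,5t/2)-\mathcal E/\alpha\big). \]
The evaluation map $\CU\to\CO(1,0)$ has base ideal $(y_1,y_2^t)$, which becomes $\CO(-\mathcal E/\alpha)$ on $\widetilde\Sigma_1$. So it defines a generically finite morphism $\varphi:\widetilde\Sigma_1\to\P(\CU)$ with $\mathcal N|_{\widetilde\Sigma_1}\equiv12\varphi^*\eta$. This morphism contracts $\Phi|_{\widetilde\Sigma_1}$.

If $\ord f=0$, then $f$ cuts out an effective divisor of class $l(\mathcal N+33\Phi)$ on $\widetilde\Sigma_1$. Its pushforward by $\varphi$ contradicts Lemma \ref{lem:ruled}. This proves the first assertion.

For the second, we show that $\mathcal N$ is nef and big. We have
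\begin{equation}\label{eq:eff}
2\mathcal N\equiv67(\Sigma_1+\Sigma_2-\Phi)+\Phi+\big(24+67(\delta-2)\big)h,
\end{equation}
and $\Sigma_1+\Sigma_2-\Phi$ is effective. So a curve on which $\mathcal N$ is negative must lie in the strict transform of some $\Sigma_j$, or in some $\Phi_i$. The first case is excluded because $\eta$ is nef.

On $\Phi_i$, the class $\xi+\alpha h$ is numerically trivial, and $\CO(\xi-\Phi)$ is a quotient of the pullback of $\CV(D-\beta p_i)$. On each curve in $\{u_2=p_i\}$, setting $x_1=0$ presents this bundle as an extension of a line bundle of degree zero by one of class $(4\beta-2,-1)$. It is nef there because $4\beta>2$, and likewise on $\{u_1=p_i\}$. This excludes the second case, so $\mathcal N$ is nef.

Finally, $\mathcal N$ has positive degree on a general fiber over $C\times C$, and the ample class $h$ has positive coefficient in \eqref{eq:eff}. Hence $\mathcal N$ is big. So for every $\epsilon>0$, some $l\mathcal N$ has a section vanishing to order less than $\epsilon l$ along both $\Sigma_1$ and $\Sigma_2$. The product of its translates under the two Galois groups and the interchange is an element $f\in W_{l'}$ with $\ord f<\epsilon l'$. \qed

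\end{document}
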